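\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\Pos}{\mathcal{R}^+}
\newcommand{\rKO}{\widetilde{KO}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The Gromoll filtration, the Adams map\\ and the compression theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crowley and Schick proved that for every $j\ge1$ the group
$\pi_{8j-6}(\Diff(D^7,\del))$ contains an element of order two which is
detected by the $\alpha$-invariant. Their proof passes through Morlet's
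theorem, the spaces $PL/O$ and $G/O$, and an induction on unstable Toda
brackets.

We give a short proof which needs none of these. Freudenthal's theorem, applied
to Adams' self-map of the mod~$2$ Moore space, provides a framed submanifold.
We straighten its framing by the compression theorem and glue in an exotic
$9$-disc along it. The required family of diffeomorphisms is the monodromy of
the resulting submersion.
\end{abstract}

\section{Introduction}

Let $\Diff(D^n,\del)$ consist of the diffeomorphisms of $D^n$ which fix a
neighbourhood of the boundary pointwise. We view them as compactly supported
diffeomorphisms of $\R^n$, and put $\Gamma^{n+1}=\pi_0(\Diff(D^n,\del))$. A class
in $\pi_r(\Diff(D^n,\del))$ is given by a smooth family $f=(f_b)_{b\in\R^r}$ for
which the diffeomorphism
\[ \lambda(f)\colon \R^r\times\R^n\to\R^r\times\R^n,\qquad
   (b,v)\mapsto (b,f_b(v)), \]
has compact support. Moving only $i$ of the $r$ parameters into the disc defines
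homomorphisms
\[ \lambda_i\colon \pi_r(\Diff(D^n,\del))\to\pi_{r-i}(\Diff(D^{n+i},\del)),
   \qquad 0\le i\le r, \]
with $\lambda_r=\lambda$ and $\lambda\circ\lambda_i=\lambda$. The images
$\Gamma^{n+r+1}_{r+1}:=\lambda(\pi_r(\Diff(D^n,\del)))$ form the Gromoll
filtration \cite{G}.

Write $X^+$ for the one-point compactification of $X$. For
$h\in\Diff(D^n,\del)$, cutting $S^{n+1}=(\R\times\R^n)^+$ along the equator
$(0\times\R^n)^+$ and regluing by $h$ produces a homotopy sphere $\Sigma_h$. It
has just one spin structure, and the $KO$-valued index of its Dirac operator is
denoted by $\alpha(h)=\alpha(\Sigma_h)\in KO_{n+1}$. The purpose of this note is
to give a simpler proof of the following result.

\begin{theorem}[Crowley and Schick {\cite[Theorem 1.1]{CS}}]\label{thm:main}
Let $j\ge1$. The group $\pi_{8j-6}(\Diff(D^7,\del))$ contains a class $f_j$ with
\[ 2f_j=0\qquad\text{and}\qquad \alpha(\lambda(f_j))\ne0\in KO_{8j+2}. \]
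In particular $\alpha$ does not vanish on $\Gamma^{8j+2}_{8j-5}$, and
$\lambda_i(f_j)\in\pi_{8j-6-i}(\Diff(D^{7+i},\del))$ has order exactly two for
$0\le i\le 8j-6$.
\end{theorem}

Following Burghelea and Lashof \cite{BL}, Crowley and Schick use Morlet's
equivalence $\Diff(D^7,\del)\simeq\Omega^8(PL_7/O_7)$ and form a composition
product in $PL_7/O_7$. This leaves them two tasks. They must match the
equivalence with $\lambda$, with the construction of $\Sigma_h$ and, by way of
$PL/O$ and $G/O$, with $\alpha$. They must also desuspend Adams' classes
$\mu_{8k+1}$ to elements of order two, which they do with unstable Toda brackets.
Later Crowley, Schick and Steimle \cite{CSS} replaced $D^7$ by $D^6$ and
included the dimensions $8j+1$. Their proof builds on both of these steps and
adds Toda brackets in $PL_6/O_6$. We do not reprove that stronger result.

Our proof rests on three observations.
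\begin{enumerate}
\item Adams' stable self-map of the mod~$2$ Moore space is realised on
  $S^{10}\cup_2e^{11}$, simply because this space lies in Freudenthal's range.
  This gives maps $S^{8j+2}\cup_2e^{8j+3}\to S^9$ which are detected by $KO$.
\item Gluing an exotic $9$-disc along a framed submanifold of codimension $9$
  multiplies $\alpha$-invariants. If seven of the normal vector fields are
  coordinate fields, then the gluing can be done fibrewise, with
  $7$-dimensional fibres. The compression theorem of Rourke and Sanderson
  \cite{RS} always achieves this position.
\item The Moore space is the one-point compactification of a M\"obius band
  times a Euclidean space. Gluing over the whole band shows at once that $f_j=-f_j$.
\end{enumerate}
Apart from textbook topology and $K$-theory we use Theorems \ref{thm:nine},
\ref{thm:Adams} and \ref{thm:RS} below, and no result of \cite{CS} or
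\cite{CSS}. The first two of these theorems come from classical work on which
\cite{CS} also relies. The third is a general fact about normal vector fields,
proved in \cite{RS} by a direct argument with flows.

The plan of multiplying a $9$-dimensional sphere from $\Gamma^9_2$ by
$\mu_{8j-7}$ is that of \cite{CS}. The gluing is a fibrewise version of Bredon's
pairing \cite{Br}, and pairings of this kind were applied to the Gromoll
filtration in \cite{ABK,BL}. The composites in Lemma \ref{lem:Moore} are those
by which Adams defines the $\mu$-family, and desuspended Adams maps are a standard tool of unstable
homotopy theory, see \cite{CN,D}. Framed embeddings which cover immersions are
a known model for iterated loop spaces \cite{KS,RS3}; in those terms we are
describing by hand a map $\Omega^7S^9\to B\!\Diff(D^7,\del)$. The contribution
of this note is to combine these ideas so that both tasks above disappear.

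\subsection{Positive scalar curvature}

The motivation for Theorem \ref{thm:main} comes from the space $\Pos(X)$ of
metrics of positive scalar curvature on a closed spin manifold $X$ of dimension
$m$. Given $g\in\Pos(X)$, Hitchin \cite[Section 4.4]{H} constructed index maps
\[ A_{k}\colon\pi_{k}(\Pos(X),g)\to KO_{m+k+1}, \]
which are homomorphisms for $k\geq1$. His method turns Theorem \ref{thm:main}
into the following statement.

\begin{corollary}[{\cite[Corollary 1.2]{CS}}]\label{cor:psc}
Suppose that $m\ge7$ and $k=8j+1-m\ge0$. Then
$A_k\colon\pi_k(\Pos(X),g)\to KO_{8j+2}\cong\Z/2$ is onto, and for $k\ge1$ it is
split. Thus infinitely many homotopy groups of $\Pos(X)$ have a summand $\Z/2$.
\end{corollary}

\section{Gluing along compressed submanifolds}

Section \ref{subsec:families} explains how submersions give rise to families of
diffeomorphisms, and fixes the exotic $9$-disc. Section \ref{subsec:alpha}
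computes the effect of gluing on the $\alpha$-invariant. Sections
\ref{subsec:Moore} and \ref{subsec:compression} provide the submanifold along
which we glue. The pieces are assembled in Section \ref{subsec:proof}, and
Corollary \ref{cor:psc} is deduced in Section \ref{subsec:psc}.

We identify $KO_n$ with $\rKO(S^n)$. The groups $KO_9$ and $KO_{8j+2}$, in which
we compute, have order two, so signs and choices of orientation play no role.

\subsection{Submersions and families of diffeomorphisms}\label{subsec:families}

By a \emph{modification over $Q$} we mean a submersion $\pi\colon E\to Q$ of the
following kind. The manifold $E$ arises from $Q\times\R^7$ by replacing a
compact codimension $0$ submanifold by another compact manifold with the same
boundary, and $\pi$ is the projection on the part which is left unchanged.

\begin{lemma}\label{lem:monodromy}
A modification $\pi\colon E\to\R\times B$ gives rise to a smooth family
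$F=(F_b)_{b\in B}$ of diffeomorphisms of $\R^7$, compactly supported in
$B\times\R^7$, such that
\[ \pi^{-1}(\R\times B_0)^+\cong\Sigma_{\lambda(F|B_0)} \]
for every properly embedded $B_0\cong\R^r$ in $B$. Here the left hand side has
the smooth structure of $(\R\times B_0\times\R^7)^+=S^{r+8}$ near infinity.
\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\R$. Using a partition of unity, lift $\del/\del s$
to a vector field on $E$ which equals $\del/\del s$ outside a compact set $K$
containing the new piece. This vector field is complete. Choose $R$ with $|s|<R$
on $K$. Flowing from the levels $s=\pm R$ gives two diffeomorphisms
$\Phi_\pm\colon\R\times B\times\R^7\to E$ over $\R\times B$, and we define $F$ by
\[ \Phi_+^{-1}\Phi_-(s,b,v)=(s,b,F_b(v)). \]
For $(b,v)$ outside a compact set the line $\R\times\{(b,v)\}$ is a flow line
which misses $K$. Hence $F$ has compact support, and the restriction of
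$\Phi_\pm$ to $\{\pm s\ge0\}$ is the identity outside a compact set. Over $B_0$
these restrictions therefore extend to the point at infinity. They present
$\pi^{-1}(\R\times B_0)^+$ as two hemispheres glued by $\lambda(F|B_0)$.
\end{proof}

The only exotic sphere which we take from the literature is the following.

\begin{theorem}[Milnor, Smale, Cerf]\label{thm:nine}
There is $\gamma\in\pi_1(\Diff(D^7,\del))$ such that
$\alpha(\lambda(\gamma))\neq0\in KO_9$.
\end{theorem}

Indeed, some homotopy $9$-sphere has non-zero $\alpha$-invariant
\cite[Theorem 2 and its proof]{M}. It has the form $\Sigma_h$ by \cite{S}, and
$\lambda\colon\pi_1(\Diff(D^7,\del))\to\Gamma^9$ is onto by the pseudo-isotopy
theorem \cite{Ce}.

Let $D^9$ be the round unit ball in $\R^2\times\R^7$, with coordinates $(u,v)$
and $u=(s,b)$. After rescaling, $\lambda(\gamma)$ is supported in the interior
of the equatorial disc $D^9\cap\{s=0\}$. Let $\Delta$ be the result of cutting
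$D^9$ along this disc and regluing by $\lambda(\gamma)$. Since $\lambda(\gamma)$
preserves $b$, the coordinate $u$ survives as a submersion
\[ p\colon\Delta\to D^2\subset\R^2 . \]
Near the boundary, $\Delta$ is $D^9$ and $p$ is the projection. With $D'$ the
closure of $S^9\setminus D^9$, we have
$\Sigma:=\Sigma_{\lambda(\gamma)}=\Delta\cup D'$. We write
\[ \xi:=\alpha(\Sigma)\in\rKO(S^9)\cong\Z/2 \]
for the generator.

\subsection{The $\alpha$-invariant}\label{subsec:alpha}

The ring homomorphism $\alpha\colon\Omega^{\rm Spin}_*\to KO_*$ is computed by
pulling back the Atiyah--Bott--Shapiro Thom class of the normal bundle along the
Pontrjagin--Thom map \cite{ABS,LM}. The Thom class of a trivialised bundle is a
suspension of $1$. So if $M^k\subset S^{k+9}$ is a closed framed submanifold with
collapse map $x\colon S^{k+9}\to S^9$, and $M$ carries the spin structure of the
framing, then $x^*\colon KO_9\to KO_{k+9}$ is multiplication by $\alpha(M)$.

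\begin{lemma}\label{lem:alpha}
Let $M^k$ be closed and let $M\times D^9\subset S^{k+9}$ be an embedding with
collapse map $x\colon S^{k+9}\to S^9$. Let $S'$ arise from $S^{k+9}$ by replacing
$M\times D^9$ by $M\times\Delta$. Then $S'$ has a spin structure for which
$\alpha(S')=x^*\xi$.
\end{lemma}

\begin{proof}
Inversion in the unit sphere identifies $D^9$ with $D'$ and fixes the boundary.
Use it to glue $S^{k+9}\times[0,1]$ to $M\times\Sigma\times[0,1]$ along
$M\times D^9\times 1\cong M\times D'\times0$. The spin structures of the two
pieces match, as both are given by that of $M$ on the common region. After
rounding corners we obtain a spin bordism between $S'$ and
$S^{k+9}\sqcup (M\times\Sigma)$. Hence
$\alpha(S')=\alpha(M)\alpha(\Sigma)=x^*\xi$.
\end{proof}

\subsection{The Adams map}\label{subsec:Moore}

Let $P_n=S^n\cup_2e^{n+1}$, so that $P_{n+1}$ is the suspension of $P_n$.

\begin{theorem}[Adams {\cite[Lemma 12.5 and proof of Theorem 12.13]{A}}]
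\label{thm:Adams}
For large $n$ there is a map $P_{n+8}\to P_n$ which induces an isomorphism in
complex $K$-theory.
\end{theorem}

Such a map is also an isomorphism in real $K$-theory. For its mapping cone $C$
has $\widetilde K^*(C)=0$, so by Bott's exact sequence \cite[Section 3]{At}
multiplication by $\eta\in KO_1$ is bijective on $\rKO{}^*(C)$; but $\eta^3=0$.

\begin{lemma}\label{lem:Moore}
For every $j\ge1$ there is a map $y_j\colon P_{8j+2}\to S^9$ such that $y_j^*\xi$
has non-zero restriction to $S^{8j+2}$.
\end{lemma}

\begin{proof}
By Freudenthal's theorem, every stable map from a complex of dimension at most
$2c+1$ to a $c$-connected complex is represented by a map of spaces. Now $P_{18}$
has dimension $19$ and $P_{10}$ is $9$-connected. So Adams' map is represented by
a map $P_{18}\to P_{10}$. Its suspensions $a_j\colon P_{8j+10}\to P_{8j+2}$,
$j\ge1$, induce isomorphisms on $\rKO$.

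The Hopf map $\eta\colon S^{10}\to S^9$ has order two, so it extends to
$y_1\colon P_{10}\to S^9$. Since $\eta^*\xi\ne0$ in $KO_{10}$, we have
$y_1^*\xi\neq0$. Put $y_{j+1}=y_j\circ a_j$. Then $y_j^*\xi\ne0$ for all $j$.
Finally, the restriction $\rKO(P_{8j+2})\to\rKO(S^{8j+2})$ is injective, because
$\rKO(S^{8j+3})=0$.
\end{proof}

\subsection{Compression}\label{subsec:compression}

\begin{theorem}[Rourke and Sanderson {\cite[Multi-compression Theorem 4.5]{RS}}]
\label{thm:RS}
Let $N$ be a closed submanifold of $Q\times\R^n$, compact and of dimension less
than $\dim Q$, with $n$ linearly independent normal vector fields. Then there is
an isotopy of $N$ and these fields after which they are the coordinate fields of
$\R^n$.
\end{theorem}

\begin{lemma}\label{lem:tube}
Every based map $y\colon(Q\times\R^7)^+\to S^9$ is homotopic to the collapse map
of a codimension $0$ embedding $e\colon N\times D^9\to Q\times\R^7$, with $N$ a
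closed manifold, such that
\[ \pr_Q(e(n,u,v))=\phi(n,u) \]
for a codimension $0$ immersion $\phi\colon N\times D^2\to Q$.
\end{lemma}

\begin{proof}
By transversality $y$ is homotopic to the collapse map of a compact submanifold
$N\subset Q\times\R^7$ without boundary, with a normal framing $w_1,\dots,w_9$.
As $\dim N=\dim Q-2$, Theorem \ref{thm:RS} makes $w_3,\dots,w_9$ the coordinate
fields of $\R^7$. We carry $w_1,w_2$ along the isotopy by homotopy lifting, and
then subtract their $\R^7$-components. These steps preserve the homotopy class of
the collapse map.

Write the inclusion of $N$ as $(\phi_0,\psi)$. Now $\phi_0\colon N\to Q$ is an
immersion with normal framing $w_1,w_2$. Choose a metric on $Q$ and put
\[ \phi(n,u)=\exp_{\phi_0(n)}\bigl(\varepsilon(u_1w_1(n)+u_2w_2(n))\bigr),
   \qquad e(n,u,v)=\bigl(\phi(n,u),\psi(n)+\varepsilon v\bigr). \]
For small $\varepsilon>0$ the map $\phi$ is an immersion and $e$ is a tubular
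neighbourhood of $N$ which induces the given framing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Let $\rho$ be a reflection of $\R^{8j-6}$, and put
\[ B=\bigl([0,1]\times\R^{8j-6}\bigr)\big/\,(0,b)\sim(1,\rho b),
   \qquad Q=\R\times B. \]
These are vector bundles over the circle. We denote their fibres by $B_t$ and
$Q_t=\R\times B_t$, and the projection of $Q$ by $\theta\colon Q\to S^1$. The
manifold $Q\times\R^7$ is the product of an open M\"obius band with $\R^{8j+1}$.
Hence
\[ (Q\times\R^7)^+\cong\R P^2\wedge S^{8j+1}\simeq P_{8j+2}, \]
and each sphere $(Q_t\times\R^7)^+\cong S^{8j+2}$ represents the bottom cell.
Apply Lemma \ref{lem:tube} to the map $y_j$ of Lemma \ref{lem:Moore} to obtain
$N$, $e$ and $\phi$.

Let $t$ be a regular value of $\theta\circ\phi(-,0)\colon N\to S^1$, with
preimage $M$. After shrinking the tube we may assume that $t$ is a regular value
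of $\theta\circ\phi(-,u)$ for all $u\in D^2$. Then the projection of
$Y:=\phi^{-1}(Q_t)\subset N\times D^2$ to $D^2$ is a proper submersion, so that
\begin{equation}\label{eq:Y}
  Y\cong M\times D^2\quad\text{over } D^2 .
\end{equation}

\medskip\noindent\emph{The class $f_j$.}
Form $E$ from $Q\times\R^7$ by replacing $e(N\times D^9)$ by $N\times\Delta$.
Define $\pi\colon E\to Q$ to be the projection on the unchanged part and
\[ \pi=\phi\circ(\id_N\times p)\quad\text{on } N\times\Delta . \]
The two definitions agree near $N\times\del\Delta$ by Lemma \ref{lem:tube}, and
both are submersions. So $\pi$ is a modification over $Q=\R\times B$. Let $F$ be
the family given by Lemma \ref{lem:monodromy}, and set
\[ f_j:=[F|B_t]\in\pi_{8j-6}(\Diff(D^7,\del)). \]

\noindent\emph{The order of $f_j$.}
As $t'$ runs once around the circle, starting from $t$, the families $F|B_{t'}$
form a compactly supported homotopy from $F|B_t$ to $(F|B_t)\circ\rho$. The
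latter represents $-f_j$. Thus $2f_j=0$.

\medskip\noindent\emph{The $\alpha$-invariant of $f_j$.}
By \eqref{eq:Y}, the parts of the old and the new piece which lie over $Q_t$ are
\[ Y\times_{D^2}D^9\cong M\times D^9\qquad\text{and}\qquad
   Y\times_{D^2}\Delta\cong M\times\Delta , \]
and these identifications agree near the boundary. Therefore
$\Sigma_{\lambda(f_j)}\cong\pi^{-1}(Q_t)^+$ arises from
$(Q_t\times\R^7)^+=S^{8j+2}$ by replacing $M\times D^9$ by $M\times\Delta$. The
collapse map $x$ of this tube $M\times D^9$ is the restriction of the collapse map
of $e$, so it is homotopic to $y_j|S^{8j+2}$. Since a homotopy sphere has only one
spin structure, Lemmas \ref{lem:alpha} and \ref{lem:Moore} give
\[ \alpha(\lambda(f_j))=x^*\xi\ne0 . \]

Finally, $\lambda(f_j)$ lies in $\Gamma^{8j+2}_{8j-5}$ by definition. The class
$\lambda_i(f_j)$ is killed by $2$ as $\lambda_i$ is a homomorphism, and it is
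non-zero as $\lambda(\lambda_i(f_j))=\lambda(f_j)$. \qed

\begin{remark}
The two simplifications are independent. The restriction $y_j|S^{8j+2}$ is a class
of order two in $\pi_{8j+2}(S^9)$ which is detected by $KO$, and this is all that
\cite[Section 2.4]{CS} needs from the Toda bracket calculation of
\cite[Section 2.3]{CS}. Conversely, any such class extends over $P_{8j+2}$ and can
be used in place of $y_j$ above.
\end{remark}

\subsection{Positive scalar curvature metrics: Corollary \ref{cor:psc}}
\label{subsec:psc}

This step is Hitchin's argument, exactly as it is used in \cite{CS}. Choose a disc
$D^m\subset X$. Extending diffeomorphisms by the identity and pulling back $g$
gives a map $T\colon\Diff(D^m,\del)\to\Pos(X)$. By
\cite[Propositions 4.4 and 4.6]{H} we have $A_k\circ T_*=\alpha\circ\lambda$ on
$\pi_k(\Diff(D^m,\del))$. For $k=8j+1-m$ the class $\lambda_{m-7}(f_j)$ lies in
this group, and $A_k$ sends $T_*\lambda_{m-7}(f_j)$ to the generator of
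$KO_{8j+2}$. If $k\ge1$, then $T_*\lambda_{m-7}(f_j)$ has order two and so defines
a splitting. \qed

\appendix
\section{The two proofs: table of ingredients}

Both proofs of Theorem \ref{thm:main} start from Theorem \ref{thm:nine} and from
the stable results of \cite[Section 12]{A}. The table lists what is needed in
addition.

\medskip
\noindent
\begin{tabular}{|p{2.3cm}|p{4.9cm}|p{3.5cm}|}
\hline
Step & Proof in \cite{CS} & Proof above\\ \hline
Desuspension to $S^9$ & Induction on unstable Toda brackets, Toda's calculations
in $\pi_*(S^5)$ and $\pi_*(S^6)$, the $e$-invariant of a bracket &
Freudenthal's theorem\\ \hline
Construction of $f_j$ & Morlet's equivalence and its compatibility with $\lambda$
& Compression theorem and one gluing\\ \hline
Value of $\alpha$ & Smoothing theory and its compatibility with Morlet's
equivalence, the Kervaire--Milnor map, $PL/O\to G/O$ & One spin bordism\\ \hline
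Order two & A second induction on Toda brackets & The M\"obius band\\ \hline
\end{tabular}

\end{document}
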